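\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\init}{\mathrm{in}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tg}{\widetilde g}

\begin{document}

\title[A short proof of the hydrodynamic limit of degenerate Fermi gases]{A short proof of the hydrodynamic limit \\ of degenerate Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Anwasia and Ars\'enio have shown that, in dimension three or higher, low-temperature fluctuations of solutions to the Boltzmann--Fermi--Dirac equation concentrate on the Fermi sphere and obey a wave system in the hydrodynamic limit. We give a short, self-contained proof of their theorem in its full range of parameters.

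The simplification comes from treating one collision direction at a time. A collision then swaps two coordinates, and the equilibrium relation for the limiting fluctuation follows from Taylor's formula. This relation is solved by regularizing it and differentiating it once.

We also prove their second theorem, on the energy spectrum, without the restriction it placed on how fast the Knudsen number may vanish. For this purpose, the conservation of energy is replaced by the local balance of entropy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The exclusion principle prevents a cold gas of fermions from coming to rest. Its particles fill a ball of velocities, and a small supply of energy can only rearrange those lying next to the boundary of that ball, the Fermi sphere. At temperature $T$, the active particles occupy a shell whose thickness is comparable to $T$. A collision is effective only when its four velocities belong to this shell, which slows relaxation down by a factor $T^2$. One therefore expects the gas to behave like a fluid when the Knudsen number is small compared with $T^2$.

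Anwasia and Ars\'enio \cite{AA25} turned this picture into a theorem. They proved that small fluctuations converge to a measure on the Fermi sphere, that the density of this measure is an affine function of the velocity, and that its coefficients solve a wave system. Under an additional restriction on the Knudsen number, they also found the profile of the fluctuations across the shell.

Our aim is to prove these results by a much shorter route, which also removes the additional restriction. The proof of the wave limit consists of Sections \ref{sec:compactness} and \ref{sec:relaxation}, together with the few lines that follow Theorem \ref{thm:main}. Section \ref{sec:entropy} is needed only for the energy profile. No result of \cite{AA25} or of its companion \cite{AA24} is used.

\section{The Boltzmann--Fermi--Dirac equation}

We consider densities $f_\eps(t,x,v)$, with $t\in\R^+=[0,\infty)$ and $x,v\in\R^d$, which solve
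\begin{equation}\label{BFD}
	(\partial_t+v\cdot\nabla_x)f_\eps=\eps^{-\kappa}Q(f_\eps),
	\qquad
	Q(f)=\int_{\R^d\times\Sp^{d-1}}(G'-G)\,b(v-v_*,\sigma)\,dv_*d\sigma.
\end{equation}
Here $\eps^\kappa$ is the Knudsen number, $\delta>0$ is a fixed constant, and
\begin{equation*}
	G=ff_*(1-\delta f')(1-\delta f_*'),
	\qquad
	G'=f'f_*'(1-\delta f)(1-\delta f_*).
\end{equation*}
The symbols $f,f_*,f',f_*'$ denote the values of $f$ at $v$, $v_*$ and
\begin{equation*}
	v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,
	\qquad
	v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma.
\end{equation*}
The cross section $b(z,\sigma)\geq0$ depends only on $|z|$ and $\frac z{|z|}\cdot\sigma$. We always assume that $b\in L^1(\R^d\times\Sp^{d-1})$.

\subsection{The low-temperature regime}

Fix $R>0$ and $0<\tau<1$. We write $\Sigma=\partial B(0,R)$ for the Fermi sphere and $d\omega$ for its surface measure, and we set
\begin{equation*}
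	T=\eps^\tau,\qquad \eta=\frac\eps T=\eps^{1-\tau},\qquad
	u=\frac{|v|^2-R^2}T,\qquad m(u)=\frac1{4\cosh^2(\frac u2)}.
\end{equation*}
Both $T$ and $\eta$ vanish with $\eps$. In integrals with respect to $v$, the letter $u$ always denotes the above function of $v$. The weight $m$ is even, with $m\leq e^{-|u|}$, $\int_\R m\,du=1$ and $\int_\R u^2m\,du=\frac{\pi^2}3$.

The fluctuations $g_\eps$ and $g_\eps^\init$ of the solution and of its initial datum are defined by
\begin{equation*}
	f_\eps=M_\eps+\eps g_\eps,\qquad f_\eps^\init=M_\eps+\eps g_\eps^\init,
	\qquad M_\eps=\frac{\delta^{-1}}{1+e^u}.
\end{equation*}
They are controlled by the relative entropy and the entropy dissipation
\begin{equation*}
	H(f|M_\eps)=\int h(\delta f,\delta M_\eps)\,dxdv,
	\qquad
	D(f)=\frac\delta4\int(G'-G)\log\frac{G'}G\,b\,dxdvdv_*d\sigma,
\end{equation*}
where $h(z,z_0)=z\log\frac z{z_0}+(1-z)\log\frac{1-z}{1-z_0}$. As usual, $(G'-G)\log\frac{G'}G$ is zero if $G=G'=0$, and infinite if exactly one of $G$ and $G'$ vanishes. As in \cite{AA25}, we assume that
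\begin{equation}\label{entropy}
	H(f_\eps|M_\eps)(t)+\eps^{-\kappa}\int_0^tD(f_\eps)\,ds
	\leq H(f_\eps^\init|M_\eps)
	\leq C^\init\eps^{2-\tau}=C^\init\eta^2T,
\end{equation}
for all $t\geq0$, with a constant $C^\init$ independent of $\eps$.

Replacing $(f_\eps,M_\eps,b)$ by $(\delta f_\eps,\delta M_\eps,b/\delta)$ turns $\delta$ into $1$, preserves \eqref{BFD} and \eqref{entropy}, and multiplies the fluctuations by a constant. \emph{From now on, we take $\delta=1$.} In particular, $M_\eps(1-M_\eps)=m(u)$.

\subsection{Solutions, symmetries and conservation laws}\label{sec:conservation}

Dolbeault \cite{Dol94} proved that each measurable datum $0\leq f_\eps^\init\leq1$ gives rise to a unique weak solution $0\leq f_\eps\leq1$ of \eqref{BFD}. Since $Q(f_\eps)$ is bounded, $f_\eps$ is Lipschitz along almost every characteristic line. Hence,
\begin{equation}\label{chain}
	(\partial_t+v\cdot\nabla_x)\beta(f_\eps)=\eps^{-\kappa}\beta'(f_\eps)Q(f_\eps),
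	\qquad \beta(f_\eps)|_{t=0}=\beta(f_\eps^\init),
\end{equation}
for every $\beta\in C^1([0,1])$.

The measure $b\,dvdv_*d\sigma$ is invariant under the exchange of $v$ with $v_*$ and under the exchange of $(v,v_*)$ with $(v',v_*')$; see \cite{CIP94}. It follows that
\begin{equation}\label{symmetry}
	\int Q(f)\psi\,dv=\frac14\int(G'-G)(\psi+\psi_*-\psi'-\psi_*')\,b\,dvdv_*d\sigma,
\end{equation}
whenever $\int(G+G')|\psi|\,b\,dvdv_*d\sigma$ is finite. Moreover, since $G\leq\min\{f,f_*\}$ and $|v'|\leq|v|+|v_*|$, the same symmetries give
\begin{equation}\label{Qbound}
	\int(G+G')(1+|v|)\,b\,dvdv_*d\sigma\leq3\|b\|_{L^1}\int(1+|v|)f\,dv.
\end{equation}

Suppose that $\int(1+|v|^2)f_\eps\,dv$ and $\int(1+|v|^2)f_\eps^\init\,dv$ are locally integrable, as will be checked in Proposition \ref{prop:compact}. We may then integrate \eqref{BFD} against $\zeta(v)\in\{1,v_1,\ldots,v_d\}$, and the collision term vanishes by \eqref{symmetry} and \eqref{Qbound}. Subtracting the stationary solution $M_\eps$, we obtain
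\begin{equation}\label{conservation}
	\int g_\eps^\init\,\zeta\,\phi(0,x)\,dxdv+\int g_\eps\,\zeta\,(\partial_t+v\cdot\nabla_x)\phi\,dtdxdv=0,
\end{equation}
for all $\phi\in C_c^1(\R^+\times\R^d)$.

\section{Earlier work and the present approach}

The use of entropy bounds to derive fluid equations from weak solutions of kinetic equations goes back to Bardos, Golse and Levermore \cite{BGL93}. Within their program, the acoustic limit of the classical Boltzmann equation was obtained in \cite{GL02,JLM10}, provided the Knudsen number does not vanish too fast. For fermions at a fixed temperature, the acoustic limit is due to Jiang and Zhou \cite{JZ24} for smooth solutions, and to Sampaio \cite{Sam26} for weak solutions and cross sections with linear growth. The latter result also restricts the Knudsen number, in order to control conservation defects.

The low-temperature limit is due to \cite{AA25}, and we know of no other proof of it. We keep from that article the scaling, the energy variable $u$ and the general order of the argument: compactness, relaxation, conservation laws. Our compactness step is a condensed form of the Young inequality method of \cite{BGL93,AA25}.

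Most of the work in \cite{AA25} goes into relaxation. There, the fluctuations are renormalized by square roots, a singular collision frequency is estimated uniformly in velocity, collisional symmetries are established on the sphere, and the limit of a linearized collision operator is computed. The kernel of the resulting quadratic form is then found from Cauchy's functional equation and from the classification of collision invariants on the sphere in \cite{AA24}.

None of these steps is needed here. We use the classical parametrization of collisions by the direction $n$ of the momentum transfer, and we freeze $n$. In cylindrical coordinates around $n$, each of the four velocities is then a projection of the collision parameters, up to a small shift. Weak limits can thus be taken directly in the integrand $G'-G$, which is a polynomial on the cube $[0,1]^4$. We solve the limiting relation by differentiating it at grazing collisions. The idea of differentiating the equation of collision invariants is Boltzmann's; see \cite[Section 3.1]{CIP94} for its history and \cite{BD20} for a recent use of grazing collisions.

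Finally, \cite{AA25} derives the energy profile from a truncated conservation of energy, whose defect is shown to vanish when $\kappa+\tau<2$. We use the balance of entropy instead. This substitution is familiar from the low Mach number theory of Feireisl and Novotn\'y \cite{FN07}. It is effective for fermions because their entropy flux, unlike their energy flux, is controlled by the second moment of $f_\eps$.

\section{Main results}

\subsection{Waves on the Fermi sphere}

The first result is Theorem 4.1 of \cite{AA25}. That theorem also assumes that $b$ is bounded, which we do not need.

\begin{thm}\label{thm:main}
	Let $d\geq3$, $0<\tau<1$ and $\kappa>2\tau$. Suppose that $b\in L^1(\R^d\times\Sp^{d-1})$ is continuous and positive on $B(0,2R)\times\Sp^{d-1}$. Let $0\leq f_\eps\leq1$ be the solutions of \eqref{BFD} with data $0\leq f_\eps^\init\leq1$, and assume \eqref{entropy}.

	Then every sequence $\eps\to0$ has a subsequence along which
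	\begin{equation*}
		g_\eps\rightharpoonup^*g(t,x,\omega)\,dtdxd\omega
		\qquad\text{and}\qquad
		g_\eps^\init\rightharpoonup^*g^\init(x,\omega)\,dxd\omega
	\end{equation*}
	in $\mathcal M_\loc(\R^+\times\R^d\times\R^d)$ and $\mathcal M_\loc(\R^d\times\R^d)$, respectively. These limits are carried by $\{v\in\Sigma\}$, with $g\in L^\infty(dt;L^2(\R^d\times\Sigma))$ and $g^\init\in L^2(\R^d\times\Sigma)$. Moreover,
	\begin{equation}\label{affine}
		g(t,x,\omega)=\rho(t,x)+U(t,x)\cdot\omega,
	\end{equation}
	where $\rho,U\in L^\infty(dt;L^2(\R^d))$ form a weak solution of
	\begin{equation}\label{wave}
		\partial_t\rho+\frac{R^2}d\nabla_x\cdot U=0,
		\qquad
		\partial_tU+\nabla_x\rho=0,
	\end{equation}
	with initial data
	\begin{equation}\label{data}
		\rho|_{t=0}=\fint_\Sigma g^\init\,d\omega,
		\qquad
		U|_{t=0}=\frac d{R^2}\fint_\Sigma\omega g^\init\,d\omega.
	\end{equation}
\end{thm}

We call a continuous function $\varphi(t,x,u,v)$ on $\R^+\times\R^d\times\R\times\R^d$ \emph{admissible} if it vanishes for $(t,x)$ outside a compact set and satisfies $|\varphi|\leq C(1+|u|+|v|^2)$.

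\begin{proof}[Proof of Theorem \ref{thm:main}]
	Proposition \ref{prop:compact}, below, provides a subsequence and functions
	\begin{equation}\label{spaces}
		\tg\in L^\infty\big(dt;L^2(m^{-1}dxdud\omega)\big),
		\qquad
		\tg^\init\in L^2(m^{-1}dxdud\omega),
	\end{equation}
	such that, for every admissible $\varphi$,
	\begin{equation}\label{convergence}
		\begin{aligned}
			\int g_\eps\,\varphi(t,x,u,v)\,dtdxdv&\to\int\tg\,\varphi(t,x,u,\omega)\,dtdxdud\omega,
			\\
			\int g_\eps^\init\,\varphi(0,x,u,v)\,dxdv&\to\int\tg^\init\,\varphi(0,x,u,\omega)\,dxdud\omega.
		\end{aligned}
	\end{equation}
	Taking $\varphi$ independent of $u$ gives the convergence of measures, with
	\begin{equation}\label{marginal}
		g=\int_\R\tg\,du,\qquad g^\init=\int_\R\tg^\init\,du.
	\end{equation}
	These densities lie in the stated spaces by \eqref{spaces} and the Cauchy--Schwarz inequality.

	Next, Proposition \ref{prop:equilibrium} shows that $\tg=m(u)(\rho+U\cdot\omega+Eu)$, with coefficients in $L^\infty(dt;L^2(dx))$. Integration in $u$ yields \eqref{affine}.

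	Finally, the test functions in \eqref{conservation} are admissible, so that
	\begin{equation*}
		\int g^\init\zeta(\omega)\phi(0,x)\,dxd\omega+\int g\,\zeta(\omega)(\partial_t+\omega\cdot\nabla_x)\phi\,dtdxd\omega=0.
	\end{equation*}
	By \eqref{affine}, the averages of $g$, $\omega g$ and $\omega\otimes\omega\,g$ over $\Sigma$ are $\rho$, $\frac{R^2}dU$ and $\frac{R^2}d\rho\,\mathrm{Id}$. The last identity is therefore the weak formulation of \eqref{wave} and \eqref{data}.
\end{proof}

\subsection{The energy profile}

The second result contains Theorem 4.2 of \cite{AA25}, which further requires $\kappa<2-\tau$, and thus $\tau<\frac23$. Whether this restriction could be relaxed was left open there.

\begin{thm}\label{thm:energy}
	Under the hypotheses of Theorem \ref{thm:main}, consider a sequence along which its conclusions hold. Then, along a subsequence, there are $\tg$ and $\tg^\init$ satisfying \eqref{spaces}, \eqref{convergence} and \eqref{marginal}, and
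	\begin{equation*}
		\tg(t,x,u,\omega)=\frac{\rho(t,x)+U(t,x)\cdot\omega+E(x)u}{4\cosh^2(\frac u2)}.
	\end{equation*}
	Here, $\rho$ and $U$ are the coefficients in \eqref{affine}, while $E\in L^2(\R^d)$ does not depend on time and is given by
	\begin{equation*}
		\frac{\pi^2}3R^{d-1}|\Sp^{d-1}|\,E(x)=\int_{\R\times\Sigma}u\,\tg^\init\,dud\omega.
	\end{equation*}
\end{thm}

\begin{proof}
	In view of the preceding proof, it only remains to identify $E(t,x)$. Proposition \ref{prop:energy} states that
	\begin{equation}\label{energy:law}
		\int u\,\tg^\init\phi(0,x)\,dxdud\omega+\int u\,\tg\,(\partial_t+\omega\cdot\nabla_x)\phi\,dtdxdud\omega=0,
	\end{equation}
	for all $\phi\in C_c^1(\R^+\times\R^d)$. Since $\tg=m(\rho+U\cdot\omega+Eu)$, parity gives $\int u\omega\,\tg\,dud\omega=0$ and $\int u\,\tg\,dud\omega=\frac{\pi^2}3|\Sigma|E$. Hence, $E$ is constant in time and has the stated value.
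\end{proof}

\section{Entropy bounds and weak compactness}\label{sec:compactness}

Two pointwise inequalities contain all that we need from the relative entropy in this section. The first is Pinsker's, and the second is of Young type.

\begin{lem}\label{lem:young}
	Let $z\in[0,1]$, $z_0\in(0,1)$ and $y\geq0$, and set $m_0=z_0(1-z_0)$. Then
	\begin{equation}\label{young}
		2(z-z_0)^2\leq h(z,z_0)
		\qquad\text{and}\qquad
		|z-z_0|\,y\leq2h(z,z_0)+m_0y^2e^y.
	\end{equation}
\end{lem}

\begin{proof}
	The function $h(\cdot,z_0)$ and its derivative vanish at $z_0$, and its second derivative is $\frac1{z(1-z)}\geq4$. This gives the first inequality. Writing $\xi=|z-z_0|$, we also have $z(1-z)\leq m_0+\xi$. Integrating twice and using the concavity of the logarithm, we find
	\begin{equation*}
		h(z,z_0)\geq\int_0^\xi\log\Big(1+\frac s{m_0}\Big)ds\geq\frac\xi2\log\Big(1+\frac\xi{m_0}\Big).
	\end{equation*}
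	Now, either $y\leq\log(1+\xi/m_0)$, in which case $\xi y\leq2h(z,z_0)$, or $\xi\leq m_0(e^y-1)\leq m_0ye^y$.
\end{proof}

We abbreviate $h_\eps=h(f_\eps,M_\eps)$ and introduce
\begin{equation*}
	w_\eps=Tg_\eps=\frac{f_\eps-M_\eps}\eta.
\end{equation*}
By \eqref{entropy} and the first inequality in \eqref{young},
\begin{equation}\label{L2}
	\frac1T\int w_\eps^2\,dxdv\leq\frac{C^\init}2,\qquad\text{for all }t\geq0.
\end{equation}

\begin{prop}\label{prop:compact}
	Assume \eqref{entropy}. Then $\int(1+|v|^2)f_\eps\,dv$ and $\int(1+|v|^2)f_\eps^\init\,dv$ are locally integrable for small $\eps$. Furthermore, every sequence $\eps\to0$ has a subsequence along which \eqref{convergence} holds, with limits satisfying \eqref{spaces}.
\end{prop}

\begin{proof}
	The initial data can be regarded as a family which is constant in time, so it suffices to treat $g_\eps$. In the variables $u$ and $\omega=Rv/|v|$, we have
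	\begin{equation*}
		dv=TJ\,dud\omega,
		\qquad
		J=\frac{(R^2+Tu)^{\frac{d-2}2}}{2R^{d-1}}.
	\end{equation*}
	Note that $J\leq C(1+|u|)^{\frac{d-2}2}$ and that $J\to\frac1{2R}$ locally uniformly in $u$.

	We first bound the tails. Let $L\geq0$ and $\lambda=e^{L/8}$, and take $\eps$ so small that $\lambda\eta\leq\frac12$. The choice $y=\lambda\eta(1+|u|)$ in \eqref{young} gives
	\begin{equation*}
		(1+|u|)|g_\eps|\leq\frac{2h_\eps}{\lambda\eta^2T}+\frac\lambda T\,m(u)(1+|u|)^2e^{\frac{1+|u|}2}.
	\end{equation*}
	Since $m\leq e^{-|u|}$, it follows, for every compact $K\subset\R^d$ and every $t$, that
	\begin{equation}\label{tail}
		\int_{K\times\{|u|\geq L\}}(1+|u|)|g_\eps|\,dxdv
		\leq\frac{2C^\init}\lambda+C|K|\lambda e^{-\frac L4}= C_Ke^{-\frac L8}.
	\end{equation}
	As $|v|^2=R^2+Tu$, the case $L=0$ proves the first assertion.

	Next, we observe that $g_\eps dv=Jw_\eps\,dud\omega$. By \eqref{L2}, along a subsequence, $Jw_\eps$ converges weakly* in $L^\infty(dt;L^2(\R^d\times[-L,L]\times\Sigma))$, for every $L$. Call the limit $\tg$.

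	To bound $\tg$, let $I$ be a bounded time interval, and let $\psi(t,x,u,\omega)$ be bounded and measurable, with bounded support contained in $\{t\in I\}$. We take $y=\eta|\psi|$ in \eqref{young}, divide by $\eta^2T$, integrate and let $\eps\to0$. This yields
	\begin{equation*}
		\int\tg\psi\,dtdxdud\omega\leq2C^\init|I|+\frac1{2R}\int m\psi^2\,dtdxdud\omega.
	\end{equation*}
	Choose $\psi=R\,\tg/m$ on a bounded set $A\subset\{t\in I\}$ where $\tg$ is bounded, and $\psi=0$ elsewhere. Then $\int_A\tg^2/m\leq4C^\init|I|/R$. Since $A$ and $I$ are arbitrary, \eqref{spaces} follows.

	Finally, let $\varphi$ be admissible. On $\{|u|\leq L\}$, the function $\varphi(t,x,u,v)$ converges uniformly to $\varphi(t,x,u,\omega)$, so \eqref{convergence} holds for the integrals restricted to this set. The remaining integrals are small for large $L$, by \eqref{tail} on the left-hand side and by \eqref{spaces} on the right-hand side.
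\end{proof}

\section{Relaxation and equilibria}\label{sec:relaxation}

We now use the entropy dissipation to identify the limit $\tg$ from Proposition \ref{prop:compact}.

\begin{prop}\label{prop:equilibrium}
	Under the hypotheses of Theorem \ref{thm:main}, there are $\rho,U,E\in L^\infty(dt;L^2(dx))$ such that $\tg=m(u)(\rho+U\cdot\omega+Eu)$.
\end{prop}

For $n\in\Sp^{d-1}$, let $\Sp_n=\Sp^{d-1}\cap n^\perp$, with surface measure $d\theta$. The proposition rests on the following relation for a function $p(u,\omega)$ on $\R\times\Sigma$:
\begin{equation}\label{relation}
	p(u,r\theta+an)+p(u_*,r\theta_*-an)=p(u+s,r\theta-an)+p(u_*-s,r\theta_*+an),
\end{equation}
where $u,u_*,s\in\R$, $\theta,\theta_*\in\Sp_n$, $0<a<R$ and $r=\sqrt{R^2-a^2}$. When we say that it holds almost everywhere, we refer to the measure $du\,du_*\,ds\,da\,d\theta\,d\theta_*\,dn$. This measure has full support and is invariant under simultaneous rotations of $n$, $\theta$ and $\theta_*$.

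\subsection{Collisions in a fixed direction}

\begin{lem}\label{lem:relation}
	Under the hypotheses of Theorem \ref{thm:main}, for almost every $(t,x)$, the function $p=\tg(t,x,\cdot,\cdot)/m$ satisfies \eqref{relation} almost everywhere.
\end{lem}

\begin{proof}
	\emph{Step 1: freezing the direction.}
	Write $z=v-v_*$ and $\hat z=z/|z|$. The two-to-one substitution $\sigma=\hat z-2(\hat z\cdot n)n$, with $n\in\Sp^{d-1}$, gives
	\begin{equation*}
		v'=v-(z\cdot n)n,\qquad v_*'=v_*+(z\cdot n)n,
	\end{equation*}
	and turns $b\,d\sigma$ into $B_n\,dn$, where $B_n=2^{d-2}|\hat z\cdot n|^{d-2}b(z,\sigma)$. Thus, a collision swaps the components of $v$ and $v_*$ along $n$.

	Since $0\leq G,G'\leq1$, we have $(G'-G)^2\leq(G'-G)\log\frac{G'}G$. Therefore, by \eqref{entropy},
	\begin{equation*}
		\int_{\Sp^{d-1}}\bigg(\frac1{T^3}\int\Big(\frac{G'-G}\eta\Big)^2B_n\,dtdxdvdv_*\bigg)dn
		\leq4C^\init\frac{\eps^\kappa}{T^2}\to0,
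	\end{equation*}
	because $\kappa>2\tau$. Along a further subsequence, we deduce that
	\begin{equation}\label{frozen}
		\frac1{T^3}\int\Big(\frac{G'-G}\eta\Big)^2B_n\,dtdxdvdv_*\to0
	\end{equation}
	for almost every $n$. We fix such a direction.

	\emph{Step 2: cylindrical coordinates.}
	For $u\in\R$, $|a|<R$ and $\theta\in\Sp_n$, let
	\begin{equation*}
		[u,a,\theta]=r\theta+an,\qquad r=\sqrt{R^2+Tu-a^2}.
	\end{equation*}
	On any compact set of parameters, this velocity is well defined for small $\eps$, and its energy variable is $u$. In these coordinates, and in their restriction to $\Sigma$, where $r=\sqrt{R^2-a^2}$,
	\begin{equation}\label{cylindrical}
		dv=\frac T2r^{d-3}\,dudad\theta,
		\qquad
		d\omega=Rr^{d-3}\,dad\theta.
	\end{equation}
	By \eqref{L2}, the function $W_\eps(t,x,u,a,\theta)=w_\eps(t,x,[u,a,\theta])$ is bounded in $L^2_\loc$.

	If $\psi(t,x,u,a,\theta)$ is continuous and compactly supported, then \eqref{convergence} and \eqref{cylindrical} give
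	\begin{equation*}
		\int W_\eps\psi\,dtdxdudad\theta
		=\int g_\eps\frac{2\psi}{r^{d-3}}\,dtdxdv
		\to\int\tg\,\frac{2\psi}{r^{d-3}}\,dtdxdud\omega
		=\int2R\,\tg\,\psi\,dtdxdudad\theta.
	\end{equation*}
	Here, $a$, $r$ and $\theta$ are viewed as functions of $v$. On the support of the integrands, $r$ stays in a fixed compact subset of $(0,\infty)$, so a cutoff in $r$ makes the test function admissible without changing the integrals. Hence,
	\begin{equation}\label{W}
		W_\eps\rightharpoonup2R\,\tg\big(t,x,u,\sqrt{R^2-a^2}\,\theta+an\big)
		\qquad\text{weakly in }L^2_\loc.
	\end{equation}

	\emph{Step 3: the four velocities.}
	Let $\Omega$ be the set of all $(t,x,u,u_*,s,a,\theta,\theta_*)$ with $0<a<R$ and $\theta+\theta_*\neq0$. The last condition only removes a null set, since $d\geq3$. We work on an arbitrary compact subset of $\Omega$, with $\eps$ small. Setting $\bar a=\sqrt{a^2+Ts}$, we consider the pair
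	\begin{equation*}
		v=[u,a,\theta],\qquad v_*=[u_*,-\bar a,\theta_*].
	\end{equation*}
	Swapping the components along $n$ produces
	\begin{equation*}
		v'=[u+s,-\bar a,\theta],\qquad v_*'=[u_*-s,a,\theta_*].
	\end{equation*}
	This parametrization of $(v,v_*)$ is injective and, by \eqref{cylindrical},
	\begin{equation*}
		dvdv_*=\frac{T^3}{8\bar a}(rr_*)^{d-3}\,du\,du_*\,ds\,da\,d\theta\,d\theta_*,
	\end{equation*}
	where $r$ and $r_*$ are the distances from $v$ and $v_*$ to the axis $\R n$. The Jacobian is thus comparable to $T^3$. Moreover, uniformly on our compact set,
	\begin{equation*}
		z\cdot n\to2a>0,
		\qquad
		|z|^2\to4R^2-(R^2-a^2)|\theta+\theta_*|^2<4R^2.
	\end{equation*}
	The hypothesis on $b$ then shows that $B_n$ is bounded away from zero, and \eqref{frozen} becomes
	\begin{equation}\label{small}
		\frac{G'-G}\eta\to0\qquad\text{in }L^2_\loc(\Omega).
	\end{equation}

	Denote by $w,w_*,w',w_*'$ the values of $w_\eps$ at the four velocities. Each of them is bounded in $L^2_\loc(\Omega)$ and converges weakly to the limit in \eqref{W}, evaluated at
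	\begin{equation*}
		(u,a,\theta),\qquad(u_*,-a,\theta_*),\qquad(u+s,-a,\theta),\qquad(u_*-s,a,\theta_*),
	\end{equation*}
	respectively. For $w$ and $w_*'$, this is just \eqref{W}. For $w_*$ and $w'$, we first change the variable $a$ into $\bar a$, with $s$ fixed. This change of variable tends to the identity in $C^1_\loc$, so it transforms a test function in $C_c(\Omega)$ into functions which converge to it uniformly and have their supports in a fixed compact set. Then \eqref{W} applies again.

	\emph{Step 4: Taylor's formula.}
	The difference $G'-G$ is a fixed polynomial in $(f,f_*,f',f_*')\in[0,1]^4$. We expand it around the values $(M,M_*,M',M_*')$ of $M_\eps$ at the four velocities, which depend on $(u,u_*,s)$ but not on $\eps$. At that point, $G$ and $G'$ take the same value $\mu(u,u_*,s)>0$, because $M_\eps/(1-M_\eps)=e^{-u}$. The derivative with respect to $f$ is $-\frac\mu{1-M}-\frac\mu M=-\frac\mu{m(u)}$, and the other three are similar. As $f_\eps=M_\eps+\eta w_\eps$, we obtain
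	\begin{equation*}
		\frac{G'-G}\eta
		=-\mu\Big(\frac w{m(u)}+\frac{w_*}{m(u_*)}-\frac{w'}{m(u+s)}-\frac{w_*'}{m(u_*-s)}\Big)
		+O\big(\eta\,(w^2+w_*^2+w'^2+w_*'^2)\big).
	\end{equation*}
	The left-hand side tends to zero by \eqref{small}, and the remainder is $O(\eta)$ in $L^1_\loc(\Omega)$. Passing to the weak limit gives \eqref{relation} almost everywhere in $\Omega$. Since this holds for almost every $n$, the lemma follows from Fubini's theorem.
\end{proof}

\subsection{Solving the limiting relation}

\begin{lem}\label{lem:invariants}
	Let $d\geq3$, and suppose that $p\in L^1_\loc(\R\times\Sigma)$ satisfies \eqref{relation} almost everywhere. Then $p=\rho+U\cdot\omega+Eu$ almost everywhere, for some $\rho,E\in\R$ and $U\in\R^d$.
\end{lem}

\begin{proof}
	The relation is linear, and it is preserved when $p$ is replaced by $p(u+\bar u,O\omega)$, with $\bar u\in\R$ and $O\in SO(d)$. Averaging against a smooth, compactly supported approximate identity on the group $\R\times SO(d)$, we obtain smooth solutions which converge to $p$ in $L^1_\loc$. The space of affine functions has finite dimension and is therefore closed. Hence, we may assume that $p$ is smooth, in which case \eqref{relation} holds everywhere, including at $a=0$.

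	Differentiating \eqref{relation} in $s$, and then separately in $a$, at $s=a=0$, we find that
	\begin{equation}\label{grazing}
		\partial_up(u,\omega)=\partial_up(u_*,\omega_*),
		\qquad
		n\cdot\nabla_\omega p(u,\omega)=n\cdot\nabla_\omega p(u_*,\omega_*),
	\end{equation}
	whenever $\omega,\omega_*\in\Sigma$ are both orthogonal to $n$. Here, $\nabla_\omega$ is the tangential gradient.

	Because $d\geq3$, any two vectors have a common normal. The first identity thus shows that $\partial_up$ is a constant $E$. By the second identity, for each $y\in\R^d$, the number
	\begin{equation*}
		\Lambda(y)=y\cdot\nabla_\omega p(u,\omega)
	\end{equation*}
	does not depend on the choice of $u\in\R$ and $\omega\in\Sigma\cap y^\perp$. Given $y_1$ and $y_2$, we can use a single $\omega$, normal to both, to compute $\Lambda$ on their span. Therefore, $\Lambda$ is linear, say $\Lambda(y)=U\cdot y$. This means that $p-U\cdot\omega-Eu$ has zero differential on the connected manifold $\R\times\Sigma$, and so it is constant.
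\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equilibrium}]
	Lemmas \ref{lem:relation} and \ref{lem:invariants} give the form of $\tg$ for almost every $(t,x)$. The functions $1,\omega_1,\ldots,\omega_d,u$ are orthogonal in $L^2(m\,dud\omega)$. Consequently, $\rho$, $U$ and $E$ are moments of $\tg$, and they belong to $L^\infty(dt;L^2(dx))$ by \eqref{spaces}.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{The local balance of entropy}\label{sec:entropy}

It remains to justify \eqref{energy:law}, which was used in Theorem \ref{thm:energy} only.

\begin{prop}\label{prop:energy}
	Assume \eqref{entropy}, with any $\kappa>0$. Then the limits $\tg$ and $\tg^\init$ from Proposition \ref{prop:compact} satisfy \eqref{energy:law}.
\end{prop}

Let $S(z)=-z\log z-(1-z)\log(1-z)$. For $z\in[0,1]$ and $\lambda\in\R$, a direct computation gives
\begin{equation}\label{legendre}
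	h\Big(z,\frac1{1+e^\lambda}\Big)=\lambda z+\log(1+e^{-\lambda})-S(z).
\end{equation}
Since $h$ is nonnegative and vanishes on the diagonal, it follows that
\begin{equation}\label{S}
	S(z)\leq\lambda z+e^{-\lambda}
	\qquad\text{and}\qquad
	S(f_\eps)-S(M_\eps)=\eps ug_\eps-h_\eps.
\end{equation}
Thus, to first order, the fluctuation of entropy is the quantity $ug_\eps$ that we wish to follow. The next lemma is a local form of the $H$-theorem of \cite{Dol94}, obtained by the usual truncation of the logarithm.

\begin{lem}\label{lem:balance}
	For small $\eps$ and every $\phi\in C_c^1(\R^+\times\R^d)$,
	\begin{equation}\label{balance}
		\begin{aligned}
			\int S(f_\eps^\init)\phi(0,x)\,dxdv&+\int S(f_\eps)(\partial_t+v\cdot\nabla_x)\phi\,dtdxdv
			\\
			&=-\frac1{4\eps^\kappa}\int\phi\,(G'-G)\log\frac{G'}G\,b\,dtdxdvdv_*d\sigma.
		\end{aligned}
	\end{equation}
\end{lem}

\begin{proof}
	We drop the index $\eps$. By Proposition \ref{prop:compact} and \eqref{S} with $\lambda=|v|$, the function $\int(1+|v|)S(f)\,dv$ is locally integrable, and likewise for the initial datum.

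	Let $\ell_N$ be the truncation of $S'(z)=\log\frac{1-z}z$ to $[-N,N]$, and let $S_N(z)=\int_0^z\ell_N$. Then $S_N\in C^1([0,1])$ and $S_N(z)=S_N(1-z)$, whence $0\leq S_N\uparrow S$. By \eqref{chain}, \eqref{symmetry} and \eqref{Qbound}, the identity \eqref{balance} holds with $S_N$ in place of $S$ and with
	\begin{equation*}
		\Delta_N=\ell_N(f)+\ell_N(f_*)-\ell_N(f')-\ell_N(f_*')
	\end{equation*}
	in place of $\log\frac{G'}G$. We let $N\to\infty$. The left-hand side converges by dominated convergence.

	On the right-hand side, the points where $G=G'=0$ do not contribute. Those where exactly one of $G$ and $G'$ vanishes are negligible, since the dissipation is finite. At all other points, the four values of $f$ lie in $(0,1)$, so that $\Delta_N\to\log\frac{G'}G$. Moreover, $|\ell_N(z)|\leq-\log(z(1-z))$, which gives $|\Delta_N|\leq-\log(GG')$. Distinguishing between the cases $G\geq G'$ and $G<G'$, we infer that
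	\begin{equation*}
		|(G'-G)\Delta_N|\leq(G'-G)\log\frac{G'}G+2G|\log G|+2G'|\log G'|.
	\end{equation*}
	The first term is integrable against $|\phi|b$ by \eqref{entropy}. So is the second, because $b\in L^1$ and, as $G\leq f$,
	\begin{equation*}
		G|\log G|\leq G(1-\log G)\leq f(1-\log f)\leq f+S(f).
	\end{equation*}
	The third term has the same integral as the second, by symmetry. We conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
	Since $S(M_\eps)$ does not depend on $(t,x)$, we may subtract it from $S(f_\eps)$ and $S(f_\eps^\init)$ in \eqref{balance}. We then divide by $\eps=\eta T$. By \eqref{entropy}, the right-hand side becomes $O(\eta)$, whatever the value of $\kappa$.

	We first remove large velocities from the flux. If $|v|\geq2R$, then $u\geq\frac{3|v|^2}{4T}$. By \eqref{legendre} with $\lambda=u$ and \eqref{S} with $\lambda=\frac u2$, we have
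	\begin{equation*}
		uf_\eps\leq h_\eps+S(f_\eps)\leq h_\eps+\frac u2f_\eps+e^{-\frac u2}.
	\end{equation*}
	Using \eqref{S} once more, now with $\lambda=u/|v|$, we deduce that
	\begin{equation*}
		|v|S(f_\eps)\leq uf_\eps+|v|e^{-\frac u{|v|}}\leq2h_\eps+2e^{-\frac u2}+|v|e^{-\frac u{|v|}}.
	\end{equation*}
	The same bound holds for $M_\eps$, without the term $2h_\eps$. Hence, for every compact $K\subset\R^d$ and some $c>0$,
	\begin{equation*}
		\sup_{t\geq0}\frac1\eps\int_{K\times\{|v|\geq2R\}}|v|\big(S(f_\eps)+S(M_\eps)\big)\,dxdv
		\leq2C^\init\eta+C_K\frac{e^{-c/T}}\eps\to0.
	\end{equation*}

	Up to a vanishing error, we can therefore replace $v\cdot\nabla_x\phi$ by $\chi(v)\,v\cdot\nabla_x\phi$, where $\chi\in C_c(\R^d;[0,1])$ equals $1$ on $B(0,2R)$. All test functions are now bounded, and the integral of $h_\eps/\eps$ in $(x,v)$ is $O(\eta)$, uniformly in time. The identity in \eqref{S} then yields
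	\begin{equation*}
		\int ug_\eps^\init\phi(0,x)\,dxdv+\int ug_\eps\big(\partial_t+\chi(v)\,v\cdot\nabla_x\big)\phi\,dtdxdv\to0.
	\end{equation*}
	The functions $u\phi$ and $u(\partial_t+\chi\,v\cdot\nabla_x)\phi$ are admissible, and $\chi=1$ on $\Sigma$. Thus, \eqref{convergence} gives \eqref{energy:law}.
\end{proof}

\begin{thebibliography}{BGL93}

\bibitem[AA24]{AA24}
Benjamin Anwasia and Diogo Ars\'enio.
\newblock Quantized collision invariants on the sphere.
\newblock {\em Commun. Math.}, 32(3):229--239, 2024.

\bibitem[AA25]{AA25}
Benjamin Anwasia and Diogo Ars\'enio.
\newblock Hydrodynamics of degenerate {F}ermi gases on spherical {F}ermi surfaces.
\newblock arXiv:2510.10897, 2025.

\bibitem[BD20]{BD20}
Maxime Breden and Laurent Desvillettes.
\newblock Rigorous study of the equilibria of collision kernels appearing in the theory of weak turbulence.
\newblock {\em Arch. Ration. Mech. Anal.}, 235, 2020.

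\bibitem[BGL93]{BGL93}
Claude Bardos, Fran\c{c}ois Golse, and C.~David Levermore.
\newblock Fluid dynamic limits of kinetic equations. {II}. {C}onvergence proofs for the {B}oltzmann equation.
\newblock {\em Comm. Pure Appl. Math.}, 46(5):667--753, 1993.

\bibitem[CIP94]{CIP94}
Carlo Cercignani, Reinhard Illner, and Mario Pulvirenti.
\newblock {\em The mathematical theory of dilute gases}, volume 106 of {\em Applied Mathematical Sciences}.
\newblock Springer-Verlag, New York, 1994.

\bibitem[Dol94]{Dol94}
Jean Dolbeault.
\newblock Kinetic models and quantum effects: a modified {B}oltzmann equation for {F}ermi--{D}irac particles.
\newblock {\em Arch. Rational Mech. Anal.}, 127(2):101--131, 1994.

\bibitem[FN07]{FN07}
Eduard Feireisl and Anton\'{\i}n Novotn\'y.
\newblock The low {M}ach number limit for the full {N}avier--{S}tokes--{F}ourier system.
\newblock {\em Arch. Ration. Mech. Anal.}, 186(1):77--107, 2007.

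\bibitem[GL02]{GL02}
Fran\c{c}ois Golse and C.~David Levermore.
\newblock Stokes--{F}ourier and acoustic limits for the {B}oltzmann equation: convergence proofs.
\newblock {\em Comm. Pure Appl. Math.}, 55(3):336--393, 2002.

\bibitem[JLM10]{JLM10}
Ning Jiang, C.~David Levermore, and Nader Masmoudi.
\newblock Remarks on the acoustic limit for the {B}oltzmann equation.
\newblock {\em Comm. Partial Differential Equations}, 35(9):1590--1609, 2010.

\bibitem[JZ24]{JZ24}
Ning Jiang and Kai Zhou.
\newblock The acoustic limit from the {B}oltzmann equation with {F}ermi--{D}irac statistics.
\newblock {\em J. Differential Equations}, 398:344--372, 2024.

\bibitem[Sam26]{Sam26}
Paulo Sampaio.
\newblock Hydrodynamic limits for the {B}oltzmann--{F}ermi--{D}irac equation: {A}coustic and {S}tokes--{F}ourier.
\newblock arXiv:2609.30231, 2026.

\end{thebibliography}

\end{document}
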